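\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Exponential ratio consensus: a necessary and\\ sufficient condition and the exact rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ratio consensus algorithms, such as push-sum and weighted gossip, apply the same random non-negative matrices to a vector of values and a vector of weights, and form their quotient at each node. Gerencs\'er and Gerencs\'er (2019), and recently Gerencs\'er and Szemer\'edi (2026), identified the almost sure rate of convergence with the gap between the two largest Lyapunov exponents. They assumed a form of primitivity, together with conditions that keep the weights from becoming exponentially unbalanced. We consider an arbitrary strictly stationary, ergodic sequence of non-negative matrices with a finite top exponent, and give a necessary and sufficient condition for exponential ratio consensus. Under this condition alone we find the exact rate for every admissible initial pair. It is the spectral gap unless the vector of values lies in a proper subspace. In the sequentially primitive case no moment condition of any kind is needed. For push-sum, with or without packet loss, we show that the gap is the exact rate at every node and for every non-trivial input, and that the logarithm of the error obeys a central limit theorem.
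\end{abstract}

\section{Introduction}

\subsection{The setup and the algorithm}

The push-sum algorithm of \cite{KDG} and the weighted gossip algorithm of \cite{BBTTV} compute an average over a directed network by asynchronous communication. Each of $p\ge2$ nodes stores a real value and a non-negative weight. In one step a node passes the same fraction of both to a neighbor. The quotient of value and weight serves as the local estimate of the average.

Let $x\in\R^p$ and $w\ge0$ be the initial values and weights, and let the non-negative $p\times p$ matrix $A_n$ describe step $n$. With superscripts denoting coordinates, put
\[
M_n=A_n\cdots A_1,\qquad x_n=M_nx,\qquad w_n=M_nw,\qquad r_n^i=x_n^i/w_n^i ,
\]
the last being defined when $w_n^i>0$. The problem is to decide whether the ratios $r_n^i$ approach a common limit, and how fast.

\subsection{A general framework and earlier results}

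Let $(A_n)$ be strictly stationary and ergodic, with $\E\log^+\|A_1\|<\infty$ and Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_p$. The spectral gap $\lambda_1-\lambda_2$ was identified as a rate of convergence for normalized products in \cite{AZ}, and for linear gossip in \cite{PT}.

For ratio consensus the basic result is due to Gerencs\'er and Gerencs\'er \cite[Theorems 12, 14, 16, 21]{GG}. They show that the error is at most $e^{-(\lambda_1-\lambda_2-o(1))n}$, and that for Lebesgue-almost all initial pairs the worst node attains this rate. Their matrices have no zero rows or columns, $M_n$ is eventually strictly positive, and one of three further hypotheses is imposed:
\begin{itemize}
\item independence, and a logarithmic moment of the smallest positive entry;
\item two-sided bounds on the positive entries, and a finite mean waiting time for a positive product;
\item a mixing condition of order $q>4$, and the same finite mean waiting time.
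\end{itemize}
These hypotheses serve to prove that
\begin{equation}\label{eq:subexp}
\limsup_{n\to\infty}\frac1n\log\frac{M_n^{ik}}{M_n^{jk}}\le0\quad\text{a.s. for all }i,j,k .
\end{equation}
The most general result known to us is that of Gerencs\'er and Szemer\'edi \cite[Theorems 1.9--1.11]{GS}. It admits zero rows, provided that every row of $M_n$ is eventually zero or strictly positive. It still assumes \eqref{eq:subexp} for the non-zero rows, and it gives sharpness as a $\limsup$, for the worst node and almost all initial pairs. Computable bounds for the rate were derived in \cite{ICH,G22,GK}.

The present paper extends the results of \cite{GG,GS} in three directions.
\begin{enumerate}
\item We remove \eqref{eq:subexp}, and replace primitivity by a weaker condition which is \emph{necessary and sufficient} for exponential consensus. Zero rows, zero columns and networks that are not strongly connected are all allowed. The rate is obtained as a limit, for every admissible initial pair (Theorems \ref{thm:main} and \ref{thm:converse}).
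\item In the sequentially primitive setting of \cite{GG} we also remove the assumption $\E\log^+\|A_1\|<\infty$, so that no other hypothesis remains (Theorem \ref{thm:nomoment}).
\item For push-sum we prove that the rate is exact at \emph{every} node and for \emph{every} non-trivial input, and we find the fluctuations around it (Theorem \ref{thm:ps}).
\end{enumerate}

Property \eqref{eq:subexp} can fail, so we do not try to control the weights at all times. The largest error is monotone in time, and it is therefore enough to estimate it at times when the weights are balanced. The ergodic theorem shows that such times have positive density.

The paper is organized as follows. Sections \ref{sec:prelim} and \ref{sec:dominant} contain the preliminaries and the new condition. The main results are stated in Section \ref{sec:results}, and those for push-sum in Section \ref{sec:ps}. Section \ref{sec:proofs} proves the first two theorems, and Section \ref{sec:birkhoff} treats the case without moments and Birkhoff's coefficient. A short discussion follows. The arguments specific to push-sum are in the Appendices.

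\section{Technical preliminaries}\label{sec:prelim}

We write $|\cdot|$ for the $\ell^1$-norm, $\|\cdot\|$ for the induced norm, $e_i$ for the unit vectors and $\one$ for their sum. Inequalities between vectors or matrices are entrywise, and $\log0=-\infty$. We take $(A_n)$ to be two-sided, which is no loss of generality. A derived sequence is called stationary if it is a measurable function of the shifted matrix sequence. Such a sequence is ergodic whenever $(A_n)$ is.

For $m<n$ let $M_{n,m}=A_n\cdots A_{m+1}$, and let $R_{n,m}$ be the set of indices of its non-zero rows. The nodes in $R_n:=R_{n,0}$ are called \emph{active} at time $n$, and $R_0$ is the set of all nodes. An inactive node holds neither value nor weight. The singular values of $M_n$ are $\sigma_n^1\ge\dots\ge\sigma_n^p$.

\begin{condition}\label{cond:basic}
$(A_n)$ is a strictly stationary, ergodic sequence of non-negative matrices, $\E\log^+\|A_1\|<\infty$, and $\lambda_1>-\infty$.
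\end{condition}

This is what is needed for $\lambda_1-\lambda_2\in[0,\infty]$ to be defined. We use Oseledec's theorem in the form valid for singular matrices.

\begin{proposition}[{\cite[Section 4]{FLQ}}]\label{prop:met}
Under Condition \ref{cond:basic} the following hold a.s. For each $k$ we have $\frac1n\log\sigma_n^k\to\lambda_k$. There are stationary splittings $\R^p=\bigoplus_\mu E_m(\mu)$, indexed by the distinct exponents $\mu$, such that $\dim E_m(\mu)$ is the multiplicity of $\mu$, $A_{m+1}E_m(\mu)\subset E_{m+1}(\mu)$, and $\frac1n\log|M_{n,m}y|\to\mu$ for all non-zero $y\in E_m(\mu)$.
\end{proposition}

Consequently the limit
\[
\chi_m(y)=\lim_{n\to\infty}\frac1n\log|M_{n,m}y|
\]
exists for every $y$. For $y\ne0$ it is the largest $\mu$ for which $y$ has a non-zero component in $E_m(\mu)$. We write $\chi=\chi_0$, $E_m=E_m(\lambda_1)$ and $V_m=\{y:\chi_m(y)<\lambda_1\}$, so that $\R^p=E_m\oplus V_m$. Since the matrices are non-negative,
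\begin{equation}\label{eq:order}
0\le y\le z\quad\text{implies}\quad\chi_m(y)\le\chi_m(z).
\end{equation}

We also need the well-known monotonicity of the ratios, see \cite{GH} and \cite[Lemma 18]{GG}, in a form that allows zero weights. Let $I_n$ be the smallest closed interval containing $\{r_n^i:i\in\supp w_n\}$, and let $\Delta_n=\Delta_n(x,w)$ be its length.

\begin{lemma}\label{lem:mono}
Let $(A_n)$ be any sequence of non-negative matrices, and let $w\ge0$ satisfy $w_n\neq0$ for all $n$. If $\supp x_m\subset\supp w_m$, then for all $n\ge m$ we have $\supp x_n\subset\supp w_n$, $I_{n+1}\subset I_n$, and
\begin{equation}\label{eq:lower}
|x_n-cw_n|\le|w_n|\max_{i\in\supp w_n}|r_n^i-c|\qquad\text{for all }c\in\R .
\end{equation}
If $\supp w_m=R_m$, then this applies to every $x$, and $\supp w_n=R_n$ for all $n\ge m$.
\end{lemma}

\begin{proof}
If $\supp x_n\subset\supp w_n$, then $x_{n+1}^i=\sum_{k\in\supp w_n}A_{n+1}^{ik}w_n^kr_n^k$. Hence $x_{n+1}^i=0$ when $w_{n+1}^i=0$, and otherwise $r_{n+1}^i$ is a convex combination of the $r_n^k$. Inequality \eqref{eq:lower} follows by summing $|x_n^i-cw_n^i|=w_n^i|r_n^i-c|$. Finally, $\supp x_m\subset R_m$, and both $\supp w_n$ and $R_n$ evolve by the rule $S\mapsto\{i:A_{n+1}^{ik}>0\text{ for some }k\in S\}$.
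\end{proof}

\section{Dominantly primitive matrix processes}\label{sec:dominant}

A matrix is \emph{allowable} if it has no zero row and no zero column. A process of allowable matrices is \emph{sequentially primitive} if a.s.\ $M_n>0$ for some $n$ \cite{GG}. A process of matrices without zero columns is \emph{weakly sequentially primitive} if a.s., for some $n$, each row of $M_n$ is zero or strictly positive \cite{GS}. Both notions require every node to reach every active node. We require this only of the nodes whose contribution grows at the maximal rate.

\begin{definition}\label{def:dominant}
Assume Condition \ref{cond:basic}. The set of \emph{dominant} nodes at time $m$ is
\[
D_m=\{j:\chi_m(e_j)=\lambda_1\},
\]
which is non-empty. A pair of times $(m,n)$ with $m<n$ is \emph{covering} if
\[
M_{n,m}^{ij}>0\qquad\text{for all }i\in R_{n,m},\ j\in D_m .
\]
The process is \emph{dominantly primitive} if, for some $N$, the pair $(0,N)$ is covering with positive probability.
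\end{definition}

Following Kaijser \cite{Kai}, call a matrix \emph{subrectangular} if the positions of its non-zero entries form a product set.

\begin{lemma}\label{lem:sufficient}
Assume Condition \ref{cond:basic}.
\begin{enumerate}
\item[(i)] If some $M_N$ is subrectangular with positive probability, then $(A_n)$ is dominantly primitive.
\item[(ii)] If $(A_n)$ is weakly sequentially primitive, then it is dominantly primitive, and a.s.\ all nodes are dominant.
\item[(iii)] For column-stochastic matrices, dominant primitivity and weak sequential primitivity are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $j\in D_0$, then $M_Ne_j\ne0$. Every non-zero column of a subrectangular $M_N$ has support $R_N$.

(ii) A matrix whose rows are zero or positive is subrectangular, so (i) applies. Its columns have the same support, so each is bounded by a multiple of any other. By \eqref{eq:order} all the $\chi(e_j)$ are equal.

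(iii) Here $|M_{n,m}e_j|=1$, so all nodes are dominant. If the process is dominantly primitive, then by ergodicity a.s.\ some pair $(m,m+N)$ with $m\geq1$ is covering. The rows of $M_{m+N,m}$ are then zero or positive. So are those of $M_{m+N}$, because $M_m$ has no zero column. The converse is (ii).
\end{proof}

In general the condition cannot be read off from the zero pattern, as the next example shows.

\begin{example}\label{ex:leader}
Let $A_n=\left(\begin{smallmatrix}1&0\\1&b\end{smallmatrix}\right)$ with $b>0$, and let $w>0$. Node 1 sends to node 2 and receives nothing. No product is subrectangular, so neither \cite{GG} nor \cite{GS} applies. For $b<1$ only node 1 is dominant, the process is dominantly primitive, and $\Delta_n=O(b^n)$. For $b\ge1$ node 2 is dominant and the condition fails. If $r_0^1\ne r_0^2$, then $\Delta_n$ is of order $1/n$ for $b=1$. For $b>1$ it has a positive limit, although the spectral gap is positive.
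\end{example}

\section{Ratio consensus for general non-negative matrices}\label{sec:results}

We can now state the main result.

\begin{theorem}\label{thm:main}
Assume Condition \ref{cond:basic}, and let $(A_n)$ be dominantly primitive. Then $\lambda_1>\lambda_2$, and there is a random row vector $v\ge0$ with support $D_0$ and kernel $V_0$ such that a.s.\ the following holds, simultaneously for all $x\in\R^p$ and all $w\ge0$ with $vw>0$.

For all large $n$ every active node has positive weight, and with $c=vx/vw$,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac1n\log\max_{i\in R_n}\left|\frac{e_i^\top M_nx}{e_i^\top M_nw}-c\right|=\chi(x-cw)-\lambda_1\le-(\lambda_1-\lambda_2).
\end{equation}
For each such $w$, the limit equals $-(\lambda_1-\lambda_2)$ for all $x$ outside a proper linear subspace of $\R^p$.
\end{theorem}

Thus the rate is always one of the numbers $\lambda_1-\lambda_k$, $k\ge2$, or is infinite. The requirement $vw>0$ says that some dominant node starts with positive weight. It holds for every $w>0$. The exceptional subspace depends on $w$ and on the realization. By Fubini's theorem, for fixed $w>0$ and Lebesgue-almost every $x$ the rate is a.s.\ the spectral gap.

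The hypothesis of dominant primitivity cannot be weakened.

\begin{theorem}\label{thm:converse}
Assume Condition \ref{cond:basic}, and suppose that $(A_n)$ is not dominantly primitive. Then a.s., for every $w>0$ and every $x$ outside a proper linear subspace depending on $w$ and on the realization,
\[
\lim_{n\to\infty}\frac1n\log\Delta_n(x,w)=0 .
\]
If $\lambda_1>\lambda_2$, then for these $x$ the sequence $\Delta_n$ has a positive limit.
\end{theorem}

Together the two theorems give a dichotomy. For positive weights and generic values, either the disagreement decays at exactly the rate $\lambda_1-\lambda_2>0$, or it does not decay exponentially at all. In the settings of \cite{GG,GS} we obtain the following.

\begin{corollary}\label{cor:primitive}
Assume Condition \ref{cond:basic}, and let $(A_n)$ be weakly sequentially primitive. Then $v>0$, so Theorem \ref{thm:main} applies to every non-zero $w\ge0$. If the matrices are also column-stochastic, then $\lambda_1=0$, $V_0=\one^\perp$ and $c=\one^\top x/\one^\top w$.
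\end{corollary}

\begin{proof}
The first claim follows from Lemma \ref{lem:sufficient}(ii). In the column-stochastic case $\|M_n\|=1$. If $y\in V_0$, then $\one^\top y=\one^\top M_ny\to0$. Hence the hyperplane $V_0$ is $\one^\perp$.
\end{proof}

For sequentially primitive processes even Condition \ref{cond:basic} can be dropped. The Lyapunov exponents need not exist then, but their difference still has a meaning.

\begin{theorem}\label{thm:nomoment}
Let $(A_n)$ be any strictly stationary, ergodic, sequentially primitive process of allowable non-negative matrices. There is a constant $\gamma\in(0,\infty]$ such that
\[
\frac1n\log\frac{\sigma_n^2}{\sigma_n^1}\to-\gamma\quad\text{in probability.}
\]
There is also a random row vector $v>0$ such that a.s., for all $x$ and all non-zero $w\ge0$, the limit
\[
\lim_{n\to\infty}\frac1n\log\max_i\left|r_n^i-\frac{vx}{vw}\right|
\]
exists and is at most $-\gamma$. For each $w$ it equals $-\gamma$ for all $x$ outside a proper subspace. Under Condition \ref{cond:basic} we have $\gamma=\lambda_1-\lambda_2$.
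\end{theorem}

Property \eqref{eq:subexp} can fail even for bounded, positive, i.i.d.\ matrices with a finite gap, so these results cannot be reached by verifying it in greater generality.

\begin{example}
Let $\xi_n\in(0,1)$ be i.i.d.\ with $\E\log\xi_1=-\infty$, and let $A_n=B\otimes C_n$, where $B=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ and $C_n=\left(\begin{smallmatrix}1&1\\\xi_n&\xi_n\end{smallmatrix}\right)$. Then $M_n$ is a scalar multiple of $B^n\otimes C_n$, so the gap is $\log3$. Two rows of $M_n$ have quotient $1/\xi_n$, and $\limsup\frac1n\log(1/\xi_n)=\infty$ a.s.
\end{example}

\section{Specification for push-sum: individual nodes}\label{sec:ps}

In general the maximum in \eqref{eq:main} cannot be replaced by a prescribed node. For instance, the constant matrix
\[
A=\frac13\begin{pmatrix}2&1&0\\1&1&1\\0&1&2\end{pmatrix}
\]
has gap $\log(3/2)$. With $w=\one$, however, the middle node holds the exact average from the first step on. Moreover, the input $x=(1,-2,1)^\top$ is averaged at all nodes in one step. We show that neither kind of exception occurs for randomized push-sum.

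Fix a strongly connected directed graph without loops. At each step, independently of the past, an edge $(i,j)$ is chosen with probability $q_{ij}>0$. Node $i$ sends the fraction $\alpha_{ij}\in(0,1)$ of its value and weight to $j$, and the packet is lost with probability $\ell_{ij}\in[0,1)$. Thus
\begin{equation}\label{eq:psmatrix}
A_n=I-\alpha_{ij}Q,\qquad
Q=\begin{cases}Q_{ij}:=(e_i-e_j)e_i^\top&\text{if the packet arrives,}\\ e_ie_i^\top&\text{if it is lost.}\end{cases}
\end{equation}
These matrices are invertible and have positive diagonals. Strong connectivity makes the process sequentially primitive, see \cite[Section VI]{GG}. Hence Corollary \ref{cor:primitive} applies, and $\gamma=\lambda_1-\lambda_2\in(0,\infty)$.

\begin{theorem}\label{thm:ps}
For the process \eqref{eq:psmatrix}, let $x\in\R^p$ and $w\ge0$ be any fixed linearly independent vectors, and let $c=vx/vw$. Then for every node $i$
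\begin{equation}\label{eq:pslln}
\lim_{n\to\infty}\frac1n\log|r_n^i-c|=-\gamma\quad\text{a.s.}
\end{equation}
If $p\ge3$, or if some edge has a positive loss probability, then there is a constant $\varsigma>0$, not depending on $x$, $w$ or $i$, such that
\begin{equation}\label{eq:psclt}
\frac{\log|r_n^i-c|+\gamma n}{\sqrt n}\to\mathcal N(0,\varsigma^2)\quad\text{in distribution.}
\end{equation}
\end{theorem}

The only inputs excluded are the multiples of $w$, for which the error is identically zero. The proof is given in the Appendices.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:converse}}\label{sec:proofs}

Condition \ref{cond:basic} is assumed throughout this section. We first prove that the gap is positive, by applying Doeblin's minorization argument to the dominant nodes.

\begin{lemma}\label{lem:gap}
If $(A_n)$ is dominantly primitive, then $\lambda_1>\lambda_2$.
\end{lemma}

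\begin{proof}
Let $\Pi_n$ be the coordinate projection onto $D_n$, and note that $\ker\Pi_n\subset V_n$. Suppose $i\in D_n$ and $A_n^{ij}>0$. Then $A_ne_j\ge A_n^{ij}e_i$, so $j\in D_{n-1}$ by \eqref{eq:order}. Hence the matrices $B_n=\Pi_nA_n$ satisfy $B_n=B_n\Pi_{n-1}$, and
\[
B_n\cdots B_{m+1}=\Pi_nM_{n,m}.
\]

Fix $y\in\R^p$ and run the algorithm with the matrices $B_n$, starting from $(y,\one)$. For $n\ge1$ the values and weights are $\tilde x_n=\Pi_nM_ny$ and $\tilde w_n=\Pi_nM_n\one$. We have $\tilde w_n\ne0$, since otherwise the whole range of $M_n$ would lie in $V_n$. By Lemma \ref{lem:mono} the intervals $\tilde I_n$ spanned by the ratios $\tilde r_n^i$ are nested.

Let $G_m$ be the event that $(m,m+N)$ is covering and that the positive entries of $M:=M_{m+N,m}$ are within a factor $K$ of one another. We can choose $N$ and $K>1$ so that $\Prob(G_0)>0$. Suppose that $G_m$ occurs, with $m\ge1$, and let $i\in\supp\tilde w_{m+N}$. Then $i\in R_{m+N,m}$, while $\supp\tilde w_m\subset D_m$. Therefore $\tilde r_{m+N}^i$ is a convex combination of the $\tilde r_m^k$ with coefficients
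\[
\frac{M^{ik}\tilde w_m^k}{\sum_lM^{il}\tilde w_m^l}\ge\frac1K\,\frac{\tilde w_m^k}{|\tilde w_m|}.
\]
These lower bounds do not depend on $i$ and add up to $1/K$. So the length of $\tilde I_{m+N}$ is at most $1-1/K$ times that of $\tilde I_m$.

By the ergodic theorem, $G_m$ occurs for $(\Prob(G_0)+o(1))n$ indices $m\in[1,n-N]$. At least a fraction $1/N$ of them lie in one residue class modulo $N$, and these give non-overlapping blocks. Hence the length of $\tilde I_n$ is $O(e^{-\kappa n})$ for some $\kappa>0$. Let $c(y)$ be the common point of the $\tilde I_n$, and put $z=y-c(y)\one$. By \eqref{eq:lower},
\begin{equation}\label{eq:projected}
\limsup_{n\to\infty}\frac1n\log|\Pi_nM_nz|\le\lambda_1-\kappa .
\end{equation}

Write $z=z'+z''$ with $z'\in E_0$ and $z''\in V_0$. Both $M_nz''$ and $(I-\Pi_n)M_nz$ belong to $V_n$, so
\[
|\Pi_nM_nz|\ge\dist(M_nz',V_n)\ge\theta_n|M_nz'|,
\]
where $\theta_n=\min\{\dist(e,V_n):e\in E_n,\ |e|=1\}$. The sequence $\theta_n$ is positive and stationary, so it exceeds some fixed positive number infinitely often. If $z'\ne0$, then $\chi(z')=\lambda_1$, which contradicts \eqref{eq:projected}. Thus $z\in V_0$. The null sets involved do not depend on $y$, so $\R^p=V_0+\R\one$ and $\dim E_0=1$.
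\end{proof}

The next lemma is a Perron--Frobenius statement which needs no irreducibility.

\begin{lemma}\label{lem:uv}
If $\lambda_1>\lambda_2$, then there are stationary sequences of column vectors $u_m\ge0$ and row vectors $v_m\ge0$, of norm one, such that
\[
E_m=\R u_m,\qquad V_m=\ker v_m,\qquad\supp v_m=D_m,\qquad v_mu_m>0 .
\]
The vectors $A_mu_{m-1}$ and $v_mA_m$ are positive multiples of $u_m$ and $v_{m-1}$, respectively. With $s_n=|M_nu_0|$ we have a.s.\ $\frac1n\log s_n\to\lambda_1$, and for all $y$
\begin{equation}\label{eq:rankone}
\frac{M_ny}{s_n}=\frac{v_0y}{v_0u_0}\,u_n+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The hyperplane $V_m$ is the kernel of a row vector $v_m$ of norm one, and $v_m^j\ne0$ exactly when $j\in D_m$. Suppose $v_m^j>0>v_m^k$. Then $y=|v_m^k|e_j+v_m^je_k$ lies in $V_m$, whereas $\chi_m(y)\ge\chi_m(e_j)=\lambda_1$ by \eqref{eq:order}. This is impossible, so we may take $v_m\ge0$. Let $u_m$ be the vector of norm one in $E_m$ with $v_mu_m>0$.

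We have $A_mu_{m-1}=a_mu_m$, and $a_m\ne0$ because $\lambda_1>-\infty$. The non-negative row vector $v_mA_m$ vanishes on $V_{m-1}$, so it equals $b_mv_{m-1}$ with $b_m\ge0$. The identity $a_mv_mu_m=b_mv_{m-1}u_{m-1}$ gives $a_m,b_m>0$. In particular $M_nu_0=s_nu_n$. Now \eqref{eq:rankone} follows, since $y-(v_0y/v_0u_0)u_0\in V_0$.

Taking $y=\one$ in \eqref{eq:rankone}, we see that the distance of $u_n$ from the non-negative orthant tends to $0$ a.s. The distribution of this distance does not depend on $n$, so it is a.s.\ zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:gap} we may use Lemma \ref{lem:uv}. Put $v=v_0$.

\emph{Step 1: the support of $u_n$.} By ergodicity, a.s.\ some pair $(m,m+N)$ with $m\ge0$ is covering. Since $v_mu_m>0$, we have $u_m^j>0$ for some $j\in D_m$. Therefore $u_{m+N}$, a positive multiple of $M_{m+N,m}u_m$, is positive on $R_{m+N,m}\supset R_{m+N}$. Conversely, $u_n=M_nu_0/s_n$ always vanishes outside $R_n$. Lemma \ref{lem:mono}, applied with the weights $u_0$, now gives
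\begin{equation}\label{eq:support}
\supp u_n=R_n\qquad\text{for all large }n .
\end{equation}

\emph{Step 2: balanced times.} Choose $\delta>0$ so that, with a probability $\pi>0$, all non-zero coordinates of $u_0$ are at least $\delta$. Let $n_1<n_2<\cdots$ be the positive times at which $u_n$ has this property. By the ergodic theorem $k/n_k\to\pi$, and hence $n_{k+1}/n_k\to1$ a.s. No null set discarded so far depends on $(x,w)$.

Let $w\ge0$ with $b:=vw/vu_0>0$. By \eqref{eq:rankone} and \eqref{eq:support}, for all large $k$
\begin{equation}\label{eq:balanced}
w_{n_k}^i\ge\tfrac12\,b\,\delta\,s_{n_k}\qquad\text{for all }i\in R_{n_k}.
\end{equation}
By Lemma \ref{lem:mono}, $\supp w_n=R_n$ for all large $n$, and the error $\varepsilon_n=\max_{i\in R_n}|r_n^i-c|$ is eventually non-increasing.

\emph{Step 3: the rate.} The vector $y=x-cw$ lies in $V_0$, so $\beta:=\chi(y)-\lambda_1\le\lambda_2-\lambda_1<0$. For large $n$ we have $\varepsilon_n\ge|M_ny|/|w_n|$ by \eqref{eq:lower}. As $\chi(w)=\lambda_1$, this gives $\liminf\frac1n\log\varepsilon_n\ge\beta$.

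In the other direction, fix $\beta'\in(\beta,0)$. For large $k$ and $n_k\le n<n_{k+1}$, monotonicity and \eqref{eq:balanced} give
\[
\varepsilon_n\le\varepsilon_{n_k}\le\frac{2\,|M_{n_k}y|}{b\,\delta\,s_{n_k}}\le e^{\beta'n_k}.
\]
Since $n_k/n\to1$, we get $\limsup\frac1n\log\varepsilon_n\le\beta'$. Letting $\beta'\downarrow\beta$ proves \eqref{eq:main}, also when $\beta=-\infty$.

\emph{Step 4: sharpness.} If $\lambda_2=-\infty$, equality always holds. Otherwise $V'=\{y:\chi(y)<\lambda_2\}$ has codimension at least two, so $V'+\R w$ is a proper subspace. For $x$ outside it, $x-cw\in V_0\setminus V'$, and so $\chi(x-cw)=\lambda_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
For $w>0$ we have $\supp w_n=R_n\neq\emptyset$ for all $n\ge0$, and the intervals $I_n$ are nested.

Suppose first that $\lambda_1=\lambda_2$. Then $V_0+\R w$ is a proper subspace. Take $x$ outside it, and a point $c$ common to all the $I_n$. Then $\chi(x-cw)=\lambda_1$, and \eqref{eq:lower} gives
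\[
\Delta_0\ge\Delta_n\ge\frac{|M_n(x-cw)|}{|M_nw|}=e^{o(n)} .
\]

Now let $\lambda_1>\lambda_2$. Each $\Delta_n$ is a seminorm in $x$, so $X=\{x:\Delta_n(x,w)\to0\}$ is a subspace. Outside $X$, the sequence $\Delta_n$ decreases to a positive limit. It remains to show that $X$ is proper.

Suppose that $X=\R^p$ for some $w>0$, and take $x=e_j$ with $j\in D_0$. The number $|M_ne_j|/|M_nw|$ is a weighted mean of the ratios, so it lies in $I_n$. By \eqref{eq:rankone} it tends to $v_0^j/v_0w>0$. As the length of $I_n$ tends to zero, all ratios are eventually positive. This means that $M_n^{ij}>0$ for all $i\in R_n$. Since $j\in D_0$ was arbitrary, $(0,n)$ is covering for all large $n$. By assumption this happens only on a null set, which does not depend on $w$.
\end{proof}

\section{The spectral gap without moment conditions}\label{sec:birkhoff}

For an allowable matrix $A$, let $\tau(A)\le1$ be Birkhoff's coefficient, that is, the Lipschitz constant of $A$ in Hilbert's projective metric. We recall the following facts from \cite[Chapter 3]{Sen}. The coefficient is submultiplicative, and it equals $1$ if $A$ has a zero entry. For $A>0$,
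\[
\tau(A)=\tanh\frac{\varphi(A)}4,\qquad\varphi(A)=\max_{i,j,k,l}\log\frac{A^{ik}A^{jl}}{A^{jk}A^{il}},
\]
and $\varphi(A)$ is the Hilbert diameter of the image of the non-negative orthant.

We reduce Theorem \ref{thm:nomoment} to Theorem \ref{thm:main} by a random change of coordinates. The backward construction of $u_m$ used below is classical, see \cite{Hen}. The change of coordinates is the usual Doob transform.

\begin{proof}[Proof of Theorem \ref{thm:nomoment}]
For suitable $N$ and $t<1$ we have $\Prob(\tau(M_N)\le t)>0$. By ergodicity such blocks occur infinitely often in the past, so $\tau(M_{m,m-n})\to0$ a.s.\ as $n\to\infty$. The normalized images of the probability simplex under $M_{m,m-n}$ are therefore nested compact sets which eventually lie in the open simplex, and their Hilbert diameters tend to zero. Their intersection is a single vector $u_m>0$. The sequence $(u_m)$ is stationary, and $A_mu_{m-1}=a_mu_m$ with $a_m>0$.

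Put $U_m=\operatorname{diag}(u_m)$ and $P_m=a_m^{-1}U_m^{-1}A_mU_{m-1}$. The process $(P_m)$ is stationary, ergodic and row-stochastic, and has the same zero pattern as $(A_m)$. So it is sequentially primitive and satisfies Condition \ref{cond:basic}, with top exponent $0$. Let $\gamma$ be its spectral gap, which is positive by Theorem \ref{thm:main}. We have
\begin{equation}\label{eq:doob}
M_n=a_1\cdots a_n\;U_n\,(P_n\cdots P_1)\,U_0^{-1}.
\end{equation}
Hence the ratios generated by $(A_n)$ from $(x,w)$ coincide with those generated by $(P_n)$ from $(U_0^{-1}x,U_0^{-1}w)$. Theorem \ref{thm:main} holds simultaneously for all initial pairs, so it may be applied to this random pair. With Corollary \ref{cor:primitive}, this proves the claims about the ratios. Here $v=v'U_0^{-1}$, where $v'$ is the vector associated with $(P_n)$.

Let $K_n$ be the condition number of $U_n$. By \eqref{eq:doob}, the quotients of the two largest singular values of $M_n$ and of $P_n\cdots P_1$ agree up to a factor between $(K_nK_0)^{-1}$ and $K_nK_0$. By stationarity $\frac1n\log K_n\to0$ in probability. So $\frac1n\log(\sigma_n^2/\sigma_n^1)\to-\gamma$ in probability. Under Condition \ref{cond:basic} the same sequence tends to $\lambda_2-\lambda_1$ a.s.
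\end{proof}

The representation of the gap in \cite[Theorem 40]{GG} also holds without the additional hypotheses made there.

\begin{theorem}
Under the assumptions of Theorem \ref{thm:nomoment}, $\frac1n\log\tau(M_n)\to-\gamma$ a.s.
\end{theorem}

\begin{proof}
Multiplication by positive diagonal matrices does not change $\tau$. By \eqref{eq:doob} we may therefore assume Condition \ref{cond:basic}. For the pair $(x,w)=(e_k,e_l)$ the ratios $M_n^{ik}/M_n^{il}$ tend to $c=v^k/v^l>0$. Thus $\varphi(M_n)$ tends to zero, and both $\varphi(M_n)$ and $\tau(M_n)$ are eventually within a bounded factor of $\max_{k,l}\Delta_n(e_k,e_l)$. For large $n$ we have $c\in I_n$, so $\Delta_n$ lies between the maximal error and twice that error. By \eqref{eq:main},
\[
\lim_{n\to\infty}\frac1n\log\tau(M_n)=\max_{k,l}\chi\Big(e_k-\frac{v^k}{v^l}e_l\Big)-\lambda_1 .
\]
The vectors on the right span $V_0$, so the maximum is $\lambda_2$.
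\end{proof}

\section{Discussion and conclusion}

For column-stochastic protocols the outcome is simple. By Lemma \ref{lem:sufficient}(iii), exponential consensus depends only on the zero pattern, and the weak sequential primitivity of \cite{GS} is both necessary and sufficient for it. Any upper bound for $\lambda_2$, such as those obtained from second moments in \cite{G22,GK}, then bounds the error with no assumption on the small entries of the matrices.

Some questions remain open. We have identified the rate, but have not given a method for computing it. When $\lambda_1=\lambda_2$, consensus may still occur at a sub-exponential speed, as in Example \ref{ex:leader}, and we have not determined that speed. Theorem \ref{thm:ps} uses independence, and it would be of interest to extend it to Markovian schedules.

\emph{Conclusion.} For stationary ergodic products of non-negative matrices with a finite top exponent, exponential ratio consensus is equivalent to dominant primitivity, and its generic rate is then the spectral gap. For randomized push-sum this rate is attained at each node and for each non-trivial input.

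\section{Appendix I. Irreducibility of push-sum}

Let $W$ be a finite-dimensional real vector space. A semigroup $\Gamma\subset GL(W)$ is \emph{strongly irreducible} if it preserves no finite union of proper non-zero subspaces. It is \emph{contracting} if some sequence of scalar multiples of its elements converges to a map of rank one. For irreducible semigroups the latter property is equivalent to proximality \cite[Lemma 4.1]{BQbook}.

We call the process \eqref{eq:psmatrix} \emph{lossless} if all $\ell_{ij}$ vanish, and \emph{lossy} otherwise. Let $\Gamma$ be the semigroup generated by the matrices that occur with positive probability.

\begin{lemma}\label{lem:irred}
In the lossless case, the action of $\Gamma$ on $W=\one^\perp$ is strongly irreducible and contracting. In the lossy case the same holds for $W=\wedge^2\R^p$, and the matrices $A/(\det A)^{1/p}$, $A\in\Gamma$, are Zariski dense in $SL_p(\R)$.
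\end{lemma}

\begin{proof}
Each $Q$ in \eqref{eq:psmatrix} is a projection of rank one. So for a generator $A=I-\alpha Q$,
\begin{equation}\label{eq:powers}
A^k=I-\big(1-(1-\alpha)^k\big)Q=\exp\big(k\log(1-\alpha)\,Q\big).
\end{equation}
Let $\mathfrak g$ be the Lie algebra generated by the projections $Q$ that occur. For distinct $i,j,k$, direct multiplication gives
\[
[Q_{ij},Q_{jk}]=Q_{ik}-Q_{ij}.
\]
By induction along simple paths, $\mathfrak g$ contains $Q_{ik}$ for all $i\ne k$.

In the lossy case $\mathfrak g$ also contains some $e_ie_i^\top$. For $l\ne i$ it then contains $[Q_{li},e_ie_i^\top]=e_ie_l^\top$, and hence $e_le_l^\top=Q_{li}+e_ie_l^\top$. Finally it contains $e_ke_l^\top=e_le_l^\top-Q_{lk}$ for all $k\ne l$. Thus $\mathfrak g$ consists of all $p\times p$ matrices.

\emph{Strong irreducibility, lossless case.} Suppose that $\Gamma$ preserves a union of non-zero subspaces $W_1,\dots,W_h$ of $\one^\perp$, none contained in another. Each generator $A$ permutes them, so $A^{h!}$ preserves $W_1$. By \eqref{eq:powers} so does each $Q$, and hence so does $\mathfrak g$. Take $y\in W_1$ and $i$ with $y^i\ne0$. The vectors $Q_{ik}y=y^i(e_i-e_k)$ span $\one^\perp$, so $W_1=\one^\perp$.

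\emph{Strong irreducibility, lossy case.} Let $H\subset SL_p(\R)$ be the Zariski closure of the normalized semigroup. Like the Zariski closure of any semigroup of invertible matrices, it is a group. For a polynomial $F$ vanishing on $H$, the function $t\mapsto F(\exp(t(Q-I/p)))$ is a Laurent polynomial in $e^{t/p}$. By \eqref{eq:powers} it has infinitely many real zeros, so it vanishes identically. Hence the Lie algebra of $H$ contains each $Q-I/p$.

The map $X\mapsto X-(\operatorname{tr}X/p)I$ is a Lie algebra homomorphism from $\mathfrak g$ onto the traceless matrices. It follows that $H=SL_p(\R)$. A finite union of subspaces of $\wedge^2\R^p$ preserved by $\Gamma$ is preserved by $H$. Since $H$ is connected and acts irreducibly on $\wedge^2\R^p$, strong irreducibility follows.

\emph{Contraction.} By \eqref{eq:powers}, for every edge $(i,j)$ the closure of $\Gamma$ contains $I-Q_{ij}$, which moves the entire content of $i$ to $j$. Take a spanning tree directed towards a root $a$, and list the other nodes by decreasing depth. Let $b$ be the last one. In this order, move the content of each listed node except $b$ to its parent. The resulting map $T$ fixes $e_a$ and $e_b$, and sends every unit vector to one of these two. Both $T|_{\one^\perp}$ and $\wedge^2T$ have rank one. For $p\ge3$ the map $T$ lies in the closure of $\Gamma$. For $p=2$ we have $\dim W=1$, and there is nothing to prove.
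\end{proof}

\section{Appendix II. Proof of Theorem \ref{thm:ps}}

We use the following known results, in which the choice of norms is immaterial.

\begin{proposition}\label{prop:rmp}
Let $(g_n)$ be i.i.d.\ with finite range in $GL(W)$. Put $S_n=g_n\cdots g_1$, and let $\lambda_W$ be the top exponent. In (a)--(c) assume that the generated semigroup is strongly irreducible and contracting.
\begin{enumerate}
\item[(a)] \cite[Proposition III.3.2]{BL} For each $z\ne0$ we have $\sup_n\|S_n\|/|S_nz|<\infty$ a.s.
\item[(b)] \cite[Lemma 14.11]{BQbook} For each $\epsilon>0$ there are $\kappa>0$ and $l_0$ such that, for all $n\ge l\ge l_0$ and all non-zero $z\in W$ and $f\in W^*$,
\[
\Prob\big(|f(S_nz)|\le e^{-\epsilon l}\,|f|\,|S_nz|\big)\le e^{-\kappa l}.
\]
\item[(c)] \cite[Theorem 1.1]{BQ} If $\dim W\ge2$, then $(\log\|S_n\|-n\lambda_W)/\sqrt n$ converges in distribution to a centered normal law with positive variance.
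\item[(d)] \cite{GoGu}, \cite[Theorem 4.16]{BQ} Suppose that the $g_n$ generate a Zariski dense subsemigroup of $SL_p(\R)$. Then the vector of logarithms of the singular values of $S_n$, centered by $n$ times the vector of Lyapunov exponents and divided by $\sqrt n$, converges in distribution to a centered normal law. This law is non-degenerate on the hyperplane of vectors with zero sum.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:ps}]
The upper bound in \eqref{eq:pslln} is part of Theorem \ref{thm:main}. We prove the lower bound and \eqref{eq:psclt}. We write $O_P(1)$ for a sequence $Y_n$ with $\lim_{L\to\infty}\limsup_n\Prob(|Y_n|>L)=0$.

Let $u_n,v_n$ be as in Lemma \ref{lem:uv}. All nodes are active, so $u_n>0$ a.s., by \eqref{eq:support} and stationarity. By \eqref{eq:rankone}, $w_n/|w_n|-u_n\to0$ a.s., and $|w_n|/\sigma_n^1$ is a.s.\ bounded away from $0$ and $\infty$. Hence
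\begin{equation}\label{eq:weights}
\log w_n^i=\log|w_n|+O_P(1)=\log\sigma_n^1+O_P(1).
\end{equation}

\emph{The lossless case.} By Corollary \ref{cor:primitive}, $W=\one^\perp$ equals $V_0$, so $\lambda_W=\lambda_2=-\gamma$. The vector $z=x-cw\in W$ is deterministic and non-zero, and
\[
r_n^i-c=\frac{e_i^\top M_nz}{w_n^i},\qquad w_n^i\le|w_n|=|w| .
\]
The functional $e_i^\top$ is non-zero on $W$. By Lemma \ref{lem:irred}, Proposition \ref{prop:rmp} applies to the restrictions of the $A_n$ to $W$. Part (a), part (b) with $l=n$, and the Borel--Cantelli lemma give $\frac1n\log|e_i^\top M_nz|\to-\gamma$ a.s. This proves the lower bound. Parts (a) and (b), together with \eqref{eq:weights}, also give
\[
\log|r_n^i-c|=\log\|M_n|_W\|+O_P(1).
\]
For $p\ge3$, \eqref{eq:psclt} now follows from (c).

\emph{The lossy case.} Here $c$ depends on the whole sequence, so we first separate the past from the future. Since $v_nM_n$ is a positive multiple of $v_0$, we have $c=v_nx_n/v_nw_n$. Therefore
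\begin{equation}\label{eq:wedge}
r_n^i-c=\frac{x_n^i\,(v_nw_n)-w_n^i\,(v_nx_n)}{w_n^i\,(v_nw_n)}=\frac{f_n(S_nz)}{w_n^i\,(v_nw_n)},
\end{equation}
where
\[
S_n=\wedge^2M_n,\qquad z=x\wedge w\ne0,\qquad f_n=e_i^\top\wedge v_n=\sum_{k\ne i}v_n^k\;e_i^\top\wedge e_k^\top .
\]
The space $V_n$ is determined by $A_{n+1},A_{n+2},\dots$. Hence $f_n$ is independent of $S_n$.

Put $\nu_n=\min_kv_n^k>0$. Up to constant factors $|f_n|$ lies between $\nu_n$ and $1$, and $\nu_n|w_n|\le v_nw_n\le|w_n|$. Let $a\in(0,1)$ be the smallest positive entry of the generators, and choose $N$ with $\pi=\Prob(M_N>0)>0$. If $M_n>0$, then all its entries lie in $[a^n,1]$, so $v_0=v_nM_n/|v_nM_n|$ satisfies $\nu_0\ge a^n/p$. One positive block suffices for $M_n>0$, and so
\[
\Prob(\nu_0<a^n/p)\le(1-\pi)^{\lfloor n/N\rfloor}.
\]
Thus $\E|\log\nu_0|<\infty$. By stationarity $\log\nu_n$, and with it $\log|f_n|$, is both $o(n)$ a.s.\ and $O_P(1)$.

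By Lemma \ref{lem:irred}, Proposition \ref{prop:rmp} applies on $W=\wedge^2\R^p$. In the Euclidean norm $\|S_n\|=\sigma_n^1\sigma_n^2$, so $\lambda_W=\lambda_1+\lambda_2$. The bound in (b) is uniform in $f$, so by independence it also holds for $f=f_n$. Part (a), part (b) with $l=n$, and the Borel--Cantelli lemma give
\[
\frac1n\log|f_n(S_nz)|\to\lambda_1+\lambda_2\quad\text{a.s.}
\]
The denominator in \eqref{eq:wedge} is at most $|w_n|^2=e^{(2\lambda_1+o(1))n}$. This proves the lower bound in \eqref{eq:pslln}.

Parts (a) and (b) also give $\log|f_n(S_nz)|=\log(\sigma_n^1\sigma_n^2)+O_P(1)$. By \eqref{eq:weights}, the logarithm of the denominator in \eqref{eq:wedge} is $2\log\sigma_n^1+O_P(1)$. Hence
\[
\log|r_n^i-c|=\log\sigma_n^2-\log\sigma_n^1+O_P(1).
\]
The difference on the right, like $\gamma$, is unchanged when each $A_n$ is divided by $(\det A_n)^{1/p}$. By Lemma \ref{lem:irred}, part (d) applies to the normalized matrices. The difference of the first two coordinates is a non-zero functional on the hyperplane of zero sum, so \eqref{eq:psclt} holds with $\varsigma>0$.

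In both cases the leading term does not involve $x$, $w$ or $i$, and so neither does $\varsigma$.
\end{proof}

\end{document}
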